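\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=0.9 in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\def \dd {\partial}
\def \eps {\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The sharp second term in the fundamental gap estimate]{The Sharp Second Term in the Fundamental Gap Estimate on Convex Domains of the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
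The fundamental gap of a convex domain of diameter $D$ in $S^n$ is known to be at least $3\pi^2/D^2$. We prove that it is at least $3\pi^2/D^2+\eps_n/D$, and that the optimal lower bound is $3\pi^2/D^2+\kappa_n/D+o(1/D)$ as $D\to0$, with an explicit constant $\kappa_n$. We also compare the gap with a 1-dimensional model that depends on the first eigenvalue. This gives $\lambda_2-\lambda_1\ge 1+\sqrt{(n-1)^2+4\lambda_1}\ge n+2$, where the first inequality is an equality exactly when $D=\pi$. In $\R^n$ the same proof lowers the exponent of the width in the quantitative gap inequality of Amato, Bucur and Fragal\`a from $6$ to the optimal value $2$. The key is a sharp log-concavity estimate for the first eigenfunction at pairs of points whose distance is close to the diameter.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega$ be a convex domain of diameter $D$ in $\R^n$ or in the unit sphere $S^n$, $n\ge2$. On the sphere we mean an open geodesically convex subset of an open hemisphere. Let $\lambda_1<\lambda_2$ be the first two Dirichlet eigenvalues of the Laplacian. Their difference
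\[\Gamma(\Omega)=\lambda_2-\lambda_1\]
is the fundamental gap. In $\R^n$, Singer, Wong, Yau and Yau \cite{SWYY} proved $\Gamma\ge\pi^2/(4D^2)$, and Andrews and Clutterbuck \cite{AC} proved the conjectured bound $\Gamma\ge3\pi^2/D^2$, see also \cite{Ni,GLL}. Amato, Bucur and Fragal\`a \cite{ABF} added a remainder $\bar c\,\mathrm w^6/D^8$, where $\mathrm w$ is the width of $\Omega$, and left open whether the exponent $6$ is optimal.

On the sphere, Lee and Wang \cite{LW} proved $\Gamma\ge\pi^2/D^2$. Seto, Wang and Wei \cite{SWW} showed that, for $D\le\pi/2$, the gap is at least the Dirichlet gap of $-\frac{d^2}{ds^2}+(n-1)\tan s\frac d{ds}$ on $[-\frac D2,\frac D2]$, which is at least $3\pi^2/D^2$ when $n\ge3$. He, Wei and Zhang \cite{HWZ} extended this to $D<\pi$. Dai, Seto and Wei \cite{DSW} obtained $\Gamma\ge3\pi^2/D^2$ for $n=2$ as well, and Cho, Wei and Yang \cite{CWY} gave a probabilistic proof that covers Schr\"odinger operators. The best lower bound provided by these works is $3\pi^2/D^2+O(D^2)$ as $D\to0$, and it tends to $\max\{3,n\}$ as $D\to\pi$.

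In this paper we study the optimal bound
\[G_n(D)=\inf\{\Gamma(\Omega):\ \Omega\subset S^n \text{ convex with diameter } D\},\qquad 0<D\le\pi .\]
Let $j$ be the first positive zero of the Bessel function $J_{(n-3)/2}$, and set
\begin{equation}\label{bn}
b_n=\frac{j^2}{3}+\frac{(n-1)(n-5)}6,\qquad \kappa_n=\sqrt{18\,b_n}.
\end{equation}
For example, $\kappa_2=\sqrt{3\pi^2/2-9}$. Our main result is the following.

\begin{theorem}\label{main}
There is $\eps_n>0$ such that every convex domain $\Omega\subset S^n$ with diameter $D$ satisfies
\begin{equation}\label{main-all}
\Gamma(\Omega)\ge\frac{3\pi^2}{D^2}+\frac{\eps_n}D .
\end{equation}
Furthermore $G_n(\pi)=n+2$, and
\begin{equation}\label{main-asym}
G_n(D)=\frac{3\pi^2}{D^2}+\frac{\kappa_n}{D}+o\Big(\frac1D\Big)\qquad\text{as } D\to0 .
\end{equation}
\end{theorem}

The term $\kappa_n/D$ comes from two competing effects. A thin domain has a large first eigenvalue, and curvature turns this eigenvalue into a confining potential. In a thick domain most chords are shorter than $D$. The next theorem measures the first effect.

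\begin{theorem}\label{model}
Let $\Omega\subset S^n$ be a convex domain with diameter $D<\pi$. Choose $c$ so that the first Dirichlet eigenvalue of
\begin{equation}\label{model-op}
-\frac{d^2}{ds^2}+\frac{c}{\cos^2s}\qquad\text{on }\big[-\tfrac D2,\tfrac D2\big]
\end{equation}
equals $\lambda_1+\frac{(n-1)^2}4$. Then $\Gamma(\Omega)$ is at least the Dirichlet gap of \eqref{model-op}.
\end{theorem}

\begin{remark}
The model of \cite{SWW,HWZ} is \eqref{model-op} with $c=\frac{(n-1)(n-3)}4$, and that of \cite{DSW} has $c=0$. Our $c$ is larger than both, and the gap of \eqref{model-op} increases strictly with $c$ (Lemmas \ref{1d} and \ref{lune}). So Theorem \ref{model} improves those estimates strictly for every domain.
\end{remark}

\begin{corollary}\label{cone}
Every convex domain $\Omega\subset S^n$ satisfies
\[\Gamma(\Omega)\ge1+\sqrt{(n-1)^2+4\lambda_1}\ge n+2 .\]
The first inequality is an equality if and only if $D=\pi$. The second is an equality if and only if $\Omega$ is a hemisphere.
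\end{corollary}

The gap of lunes in $S^2$, which are among the equality cases, was computed in \cite{SWZ}. The second effect is already present in Euclidean space, where it settles the question about the exponent in \cite{ABF}.

\begin{theorem}\label{euclid}
There are $\eps_n',\eps_n''>0$ such that every bounded convex domain $\Omega\subset\R^n$ with diameter $D$ and width $\mathrm w$ satisfies
\[\Gamma(\Omega)-\frac{3\pi^2}{D^2}\ \ge\ \frac{\eps_n'}{\lambda_1D^4}\ \ge\ \eps_n''\,\frac{\mathrm w^2}{D^4}.\]
The exponent $2$ is optimal. The lower limit of $\lambda_1D^4(\Gamma-3\pi^2/D^2)$, taken over convex domains as $\lambda_1D^2\to\infty$, equals $12\pi^2b_n$.
\end{theorem}

\begin{remark}
We do not determine $G_n(D)$ for a fixed $D\in(0,\pi)$. The constants $\eps_n,\eps_n',\eps_n''$ come from a compactness argument and are not explicit.
\end{remark}

As in \cite{AC,SWW}, the gap estimates follow from two-point log-concavity estimates for the first eigenfunction. The two-point identity that we use is a rearrangement of the computation in \cite[\S3]{SWW}. Its stationary solutions, which lead to \eqref{model-op}, appear as barriers in \cite{HWZ,DSW}. For Theorem \ref{model} we keep the true value of $\lambda_1$ in this identity, where those papers replace it by a lower bound. The main new ingredient is Proposition \ref{end}. It says that near the ends of a diameter the eigenfunction is as log-concave as if the diameter were $D-2b_n/(\lambda_1D)$. The proof uses the reflection coupling, which was applied to the gap in \cite{GLL,CWY}, with an added drift that pushes the two points apart. The constant $b_n$ comes from the isodiametric inequality and a comparison theorem of Chiti \cite{Chiti}.

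The paper is organized as follows. In \S2 we study the 1-dimensional model. In \S3 we prove the log-concavity estimates. In \S4 we derive the gap comparison and prove the results above. The domains which show that the constants are sharp are treated in Appendix \ref{examples}.

\section{The gap of the 1-dimensional model}
We work in the simply connected space $\mathbb M^n_K$ of constant curvature $K\ge0$. Put $\sn s=\sin(\sqrt Ks)/\sqrt K$ (or $s$ if $K=0$), $\cs=\sn'$ and $\tn=K\sn/\cs$. The argument $s$ is often omitted. For a convex domain we write
\[k=\frac\pi D,\qquad \Lambda=\lambda_1+\frac{(n-1)^2}4K .\]
For $\ell<\pi/\sqrt K$, let $\nu_i(\ell,c)$ and $\bar\phi_i$ be the Dirichlet eigenvalues and eigenfunctions of $-\frac{d^2}{ds^2}+c/\cs^2$ on $[-\frac\ell2,\frac\ell2]$. Take $\bar\phi_1,\bar\phi_2>0$ on $(0,\frac\ell2)$. Let $g(\ell,c)=\nu_2-\nu_1$, and let $c(\ell,\Lambda)$ be the unique $c$ with $\nu_1(\ell,c)=\Lambda$. The function $\bar\psi=-\bar\phi_1'/\bar\phi_1$ satisfies
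\begin{equation}\label{riccati}
\bar\psi^2-\bar\psi'+\nu_1=c/\cs^2,\qquad\bar\psi(0)=0.
\end{equation}
For a function $\psi$ and a number $\gamma$ we consider the problem
\begin{equation}\label{wode}
w''-2\psi w'+\gamma w=0,\qquad w(0)=0,\quad w'(0)=1 .
\end{equation}

\begin{lemma}\label{1d}
(i) For $\psi=\bar\psi$ and $\gamma=g(\ell,c)$, the solution of \eqref{wode} has $w'>0$ on $[0,\frac\ell2)$.

(ii) We have $g(\ell,0)=3\pi^2/\ell^2$. If $K>0$, then $g$ is strictly increasing in $c$.

(iii) As $K\ell^2\to0$ and $cK\ell^4\to0$,
\[\nu_i=c+\frac{i^2\pi^2}{\ell^2}+\Big(\frac1{12}-\frac1{2\pi^2i^2}+o(1)\Big)cK\ell^2,\qquad
g=\frac{3\pi^2}{\ell^2}+\Big(\frac3{8\pi^2}+o(1)\Big)cK\ell^2 .\]
\end{lemma}
\begin{proof}
The solution in (i) is a multiple of $\bar\phi_2/\bar\phi_1$. The function $\bar\phi_1^2w'$ is strictly decreasing on $[0,\frac\ell2]$ and vanishes at $\frac\ell2$, which gives (i). For (ii) we use the single crossing argument of \cite{AB89}. With $L^2$-normalized eigenfunctions, $\dd_cg=\int(\bar\phi_2^2-\bar\phi_1^2)/\cs^2$. On $(0,\frac\ell2)$ the function $\bar\phi_2^2-\bar\phi_1^2$ has integral zero, and by (i) it changes sign once, from negative to positive. Since $1/\cs^2$ increases, $\dd_cg>0$. For (iii), rescale to $\sigma\in[-\frac12,\frac12]$. The potential becomes $c\ell^2+cK\ell^4(\sigma^2+O(K\ell^2))$, and first order perturbation theory applies.
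\end{proof}

\begin{lemma}\label{lune}
A bounded convex domain in $\mathbb M^n_K$ satisfies $\lambda_1\ge k(k+(n-1)\sqrt K)$. If $K=1$ and $D<\pi$, then $c=c(D,\Lambda)$ satisfies
\[c\ge\frac{\Lambda-k^2}2\ge\frac12,\qquad c>\frac{(n-1)(n-3)}4 .\]
\end{lemma}
\begin{proof}
The totally geodesic hypersurfaces orthogonal to a diameter at its endpoints support $\Omega$. So $\Omega$ lies in a slab of width $D$ if $K=0$, and in a lune of angle $D$ if $K=1$. Their spectra begin at $k^2$ and $k(k+n-1)$. For $K=1$ we get $\Lambda>k^2$, hence $c>0$. Testing with $\cos ks$, which is at most $\cos s$, gives $\Lambda\le k^2+2c$. Finally the lune lies in the band of width $D$ about an equator. By separation of variables, the first eigenvalue of the band is $\nu_1(D,\frac{(n-1)(n-3)}4)-\frac{(n-1)^2}4$. Strict domain monotonicity gives the last claim.
\end{proof}

The next lemma shows that the values of $\bar\psi$ near the endpoint hardly affect the gap.

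\begin{lemma}\label{cut}
There are absolute constants $\eps_0,C>0$ with the following property. Suppose that $K\ell^2+|c|K\ell^4\le\eps_0$, that $s_1<\frac\ell2\le\frac D2$, and that $r_1=\frac D2-s_1\le\eps_0D$. Then
\begin{equation}\label{psi-end}
\Big|\bar\psi(s_1)-\frac1{\ell/2-s_1}\Big|\le\frac{Cr_1}{D^2}.
\end{equation}
If $\psi=\bar\psi$ on $[0,s_1]$, $\psi=0$ on $(s_1,\frac D2]$, and $0<\gamma<g(\ell,c)-Cr_1^3/D^5$, then the solution of \eqref{wode} has $w'>0$ on $[0,\frac D2]$.
\end{lemma}
\begin{proof}
By Lemma \ref{1d}(iii), $\ell^2\bar\phi_1''/\bar\phi_1$ is uniformly close to $-\pi^2$. This gives \eqref{psi-end}. It also shows that $\bar\phi_1$, normalized by $\bar\phi_1(0)=1$, decreases on $[0,\frac\ell2]$ and is comparable to $(\frac\ell2-s)/\ell$.

Let $\omega=\bar\phi_1^2$ on $[0,s_1]$ and $\omega=\bar\phi_1(s_1)^2$ on $[s_1,\frac D2]$. Then \eqref{wode} reads $(\omega w')'+\gamma\omega w=0$. By Sturm comparison, $w'>0$ on $[0,\frac D2]$ whenever $\gamma$ is below the first eigenvalue $\gamma_*$ of this equation with $w(0)=w'(\frac D2)=0$. We may assume $\gamma_*<g$.

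Normalize the corresponding eigenfunction $w_*$, and the function $\bar w=\bar\phi_2/\bar\phi_1$, to have maximum $1$. Since $\omega$ and $\bar\phi_1$ are nonincreasing, integrating the equations from the right gives
\[0\le w_*'\le g\cdot(\tfrac D2-s),\qquad 0\le\bar w'\le g\cdot(\tfrac\ell2-s).\]
Hence $w_*,\bar w\ge\frac12$ on $[\frac{3D}8,s_1]$, and $\int_0^{s_1}\omega w_*\bar w\ge D/C$. The conclusion follows from
\[(g-\gamma_*)\int_0^{s_1}\omega w_*\bar w=\omega\,(w_*'\bar w-\bar w'w_*)\big|_{s_1}\le\omega(s_1)\,g\,r_1\le Cr_1^3/D^4 .\qedhere\]
\end{proof}

\section{Log-concavity of the first eigenfunction}
In this section $\Omega\subset\mathbb M^n_K$ is smooth and uniformly convex with $D<\pi/\sqrt K$. Let $u>0$ be its first eigenfunction and $X=\nabla\log u$. For $x\ne y$ in $\Omega$, let $s=d(x,y)/2$, and let $e$ be the unit tangent of the geodesic from $x$ to $y$. Define
\begin{equation}\label{pdef}
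p(x,y)=\frac{n-1}2\tn s-\frac12\big(\langle X(y),e\rangle-\langle X(x),e\rangle\big).
\end{equation}
A lower bound for $p$ is a log-concavity estimate for $u$.

We use two boundary facts. First, $\Hess\log u$ is bounded above \cite[Lemma 3.4]{SWW}, so $p\ge-Cs$ with $C=C(\Omega)$. Second, $p\to+\infty$ when $(x,y)$ tends to $\dd(\Omega\times\Omega)$ with $s$ bounded away from $0$. This follows from the Hopf lemma, because chords meet $\dd\Omega$ transversally.

\subsection{A two-point identity}
Let $e_1,\dots,e_{n-1},e$ be a parallel orthonormal frame along the geodesic. Put $E_i=e_i\oplus e_i$ for $i<n$ and $E_n=\dd_s=(-e)\oplus e$, so that $\dd_ss=1$. Define
\[L=\sum_{i=1}^n\nabla^2_{E_i,E_i}+2\langle X(x),\nabla_x\rangle+2\langle X(y),\nabla_y\rangle .\]
This degenerate elliptic operator generates the reflection coupling. On functions of $x$ alone, or of $y$ alone, it acts as $\Delta+2\langle X,\nabla\rangle$.

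If $K>0$, regard $\mathbb M_K^n$ as a sphere centered at the origin of $\R^{n+1}$. For all $K\geq0$ put $z=y-x$ and $v=z/|z|$, so that $|z|=2\sn s$. Let $\delta$ be the component of $X(y)-X(x)$ orthogonal to $v$.

\begin{lemma}\label{identity}
We have $\nabla_{E_i}v=0$ for all $i$, $Lv=2\delta/|z|$, $Ls=-2p$, and
\begin{equation}\label{Lp}
(L-2\tn\dd_s)\,p=-2\tn\cdot(p^2+\Lambda)-\frac{|\delta|^2}{\sn 2s}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\nabla_{E_i}z=0$ for $i<n$, and $\nabla_{E_n}z$ is parallel to $z$. Also $\sum_i\nabla^2_{E_i,E_i}z=-nKz$. This gives the claims about $v$. With $q=\langle X(y)-X(x),v\rangle$ it also gives
\[L\sn=q-nK\sn .\]
By \eqref{pdef}, $2p\cs=(n-1)K\sn-q$. Since $L\sn=\cs\cdot Ls-K\sn$, we get $Ls=-2p$.

An ambient coordinate function $l$ satisfies $\Hess l=-Kl\,\mathrm{id}$. The Bochner formula therefore gives
\[(\Delta+\lambda_1)\langle\nabla u,\nabla l\rangle=(n-2)K\langle\nabla u,\nabla l\rangle+2K\lambda_1lu .\]
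Dividing by $u$, we get $(\Delta+2\langle X,\nabla\rangle)X=(n-2)KX+2K\lambda_1x$ for the ambient components of $X$. Hence
\[Lq=(n-2)Kq+4K\lambda_1\sn+\frac{|\delta|^2}{\sn},\qquad
L(p\cs)=-Kp\cs-2\Lambda K\sn-\frac{|\delta|^2}{2\sn}.\]
The product rule gives $L(p\cs)=\cs Lp-2K\sn\dd_sp+p\,(2pK\sn-K\cs)$. Comparing the two expressions yields \eqref{Lp}.
\end{proof}

\subsection{Comparison with the model}
\begin{proposition}\label{compare}
Let $0<s_1\le\frac D2$. Let $\psi$ be smooth on $[0,s_1]$ with $\psi(0)=0$, and suppose that $\cs^2\cdot(\psi^2-\psi'+\Lambda)$ is nonincreasing. Suppose that $p\ge\psi(s_1)$ at all pairs with $s=s_1$, which is no condition if $s_1=\frac D2$. Then $p\ge\psi(s)$ at all pairs with $s\le s_1$.
\end{proposition}
\begin{proof}
Fix $\eps>0$. For $a\ge0$ let $\psi_a$ solve
\[\psi_a^2-\psi_a'+\Lambda=F_a:=\psi^2-\psi'+\Lambda+\frac{a+\eps(s_1-s)}{\cs^2},\qquad\psi_a(0)=-\eps .\]
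By ODE comparison, $\psi_a$ exists on $[0,s_1]$ and $\psi_a<\psi$. For large $a$ we have $\psi_a\le-\eps-Cs<p$.

Suppose that $p\ge\psi_0$ fails, and take the least $a$ with $p\ge\psi_a$. The function $p-\psi_a$ is bounded below by a positive constant near $s=0$, near $s=s_1$, and near $\dd(\Omega\times\Omega)$. So it has an interior minimum equal to $0$. At that point Lemma \ref{identity} gives
\[\psi_a''-2(\psi_a+\tn)\psi_a'=(L-2\tn\dd_s)\psi_a\le(L-2\tn\dd_s)p\le-2\tn\cdot(\psi_a^2+\Lambda).\]
This says $F_a'-2\tn\cdot F_a\ge0$, which contradicts $(\cs^2F_a)'\le-\eps$. Thus $p\ge\psi_0$. Let $\eps\to0$.
\end{proof}

By Lemma \ref{lune}, $\Lambda\ge k^2$. So the proposition applies to $k'\tan k's$ for every $k'<k$, and we recover the estimate of \cite{AC,DSW}:
\begin{equation}\label{ptan}
p\ge k\tan ks .
\end{equation}
In particular $u$ is log-concave when $KD^2$ is small. This is all we need of the log-concavity theorem of \cite{LW}.

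\subsection{Pairs at almost maximal distance}
Put
\[r=\frac D2-s,\qquad N=\frac1k\arctan\frac pk-s,\qquad\text{so that}\qquad p=k\cot\big(k(r-N)\big).\]
By \eqref{ptan}, $0\le N<r$.

\begin{proposition}\label{end}
For every $b\in(0,b_n)$ there are $M\ge1$ and $D_0$, depending only on $n$ and $b$, with the following property. If $\lambda_1\le1$, $D\ge D_0$ and $KD^2\le1/D_0$, then $N\ge b/D$ at every pair with $r=M$.
\end{proposition}

The idea is that $N$ is a supermartingale for a diffusion which drives the pair to the boundary, where $N=r$. If $N$ starts small, the pair must arrive close to the ends of a diameter. But the transversal motion spreads the point of arrival according to the ground state of a cross-section, and this spread is bounded below.

We need two lemmas. Call $(U,\phi)$ \emph{admissible} if the following hold.
\begin{itemize}
\item $U$ is open and convex, either in a Euclidean space or in a sphere of curvature $K$ with $K\operatorname{diam}(U)^2\le1$.
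\item $\phi$ is positive and log-concave in $U$, and tends to $0$ at $\dd U$.
\item $\Delta\phi+\lambda\phi=0$ for some $\lambda\in[0,1]$.
\end{itemize}
In the next lemma $X=\nabla\log\phi$, and a \emph{gradient line} is a solution of $\dot\xi=2X(\xi)$. Parts (b)--(d) are versions of standard facts on monotone vector fields, compare \cite{Brezis}.

\begin{lemma}\label{track}
Let $(U,\phi)$ be admissible, of dimension at most $n$. Let $x_t$, $t\le T$, be a process in $U$ with generator $\Delta+\langle2X+a_t,\nabla\rangle$, where $a_t$ is adapted and $T$ is a stopping time.

(a) If $|X(o)|\le A$, then there is $\eps=\eps(A)\in(0,1]$ such that $B(o,\eps)\subset U$ and $|X|\le A+1$ on this ball.

(b) Along a gradient line $|X|$ is nonincreasing, and for $t_1<t_2$,
\[d(\xi(t_1),\xi(t_2))\ge2(t_2-t_1)\,|X(\xi(t_2))|.\]

(c) If $\xi$ is the gradient line with $\xi(0)=x_0$, then
\[\E\sup_{t\le T}d(x_t,\xi(t))\le C_n\Big(\sqrt{\E T}+\E\int_0^T|a_t|\,dt\Big).\]

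(d) If $|X(o)|\le A$, then $\int_0^T|X(x_t)|\,dt$ is bounded in probability in terms of $n$ and upper bounds for $A$, $d(x_0,o)$, $\E T$ and $\E\int_0^T|a_t|\,dt$.

(e) Let $(U_i,\phi_i)$ be admissible with $K_i\to0$, $\phi_i(o_i)=1$ and $|X_i(o_i)|\le A$. In normal coordinates at $o_i$, a subsequence converges to a Euclidean admissible pair $(U,\phi)$, smoothly on compact subsets of $U$. If $x_i\to x$ and $|X_i(x_i)|$ is bounded, then $x\in U$.
\end{lemma}
\begin{proof}
(a) By concavity, $|\nabla|X||\le|\Hess\log\phi|\le-\Delta\log\phi\le1+|X|^2$. So $|X|\le A+1$ in $U\cap B(o,\eps)$. Then $\phi$ is bounded below there, and the ball does not meet $\dd U$.

(b) We have $\frac d{dt}|X|^2=4\Hess\log\phi\,(X,X)\le0$. For $t<t_2$, concavity gives
\[-\tfrac12\tfrac d{dt}\,d(\xi(t),\xi(t_2))^2\ge2\log\frac{\phi(\xi(t_2))}{\phi(\xi(t))}=4\int_t^{t_2}|X|^2\ge4(t_2-t)|X(\xi(t_2))|^2 .\]
Integrate from $t_1$ to $t_2$.

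(c) Apply It\^o's formula to $(d(x_t,\xi(t))^2+\E T)^{1/2}$. The terms containing $X$ have a nonpositive sum by concavity, and $\Delta d^2\le2n$. So the drift is at most $n/\sqrt{\E T}+|a_t|$. The martingale part has quadratic variation at most $2t$, and Doob's inequality applies.

(d) Let $o'=\exp_x(\exp_x^{-1}o-\frac\eps2X/|X|)$. Since $\exp_x$ is $1$-Lipschitz, $o'\in B(o,\eps)$. By concavity and (a),
\[\langle X(x),\exp_x^{-1}o'\rangle\ge\log\phi(o')-\log\phi(x)\ge-(A+1)-A\,d(x,o).\]
Hence $R_t=(1+d(x_t,o)^2)^{1/2}$ has drift at most $C(n,A)+|a_t|-\eps|X(x_t)|/R_t$. This bounds both $\E\sup R_t$ and $\E\int_0^T|X(x_t)|R_t^{-1}dt$.

(e) The sets $U_i$ contain a fixed ball, so by Blaschke's theorem they subconverge locally to an open convex set $U$. Concavity gives $\phi_i\le e^{Ad(\cdot,o_i)}$. The Harnack inequality and interior estimates give convergence in $U$ to a positive solution. A barrier at a supporting hypersurface gives $\phi_i\le Cd(\cdot,\dd U_i)$ on bounded sets, so the limit vanishes on $\dd U$. The last claim follows from (a).
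\end{proof}

\begin{lemma}\label{moment}
Let $(\Sigma,\varphi)$ be admissible in $\R^{n-1}$ with $\int\varphi^2=1$. Let $Y$ be a random point with density $\varphi^2$, and let $Z\ge0$ be a random variable. Suppose that $|Y-\bar Y|^2\le2(Z+\bar Z)$ almost surely, where $(\bar Y,\bar Z)$ is an independent copy of $(Y,Z)$. Then $\E Z\ge b_n$.
\end{lemma}
\begin{proof}
Since $\varphi$ is log-concave and square integrable, it decays exponentially. So it lies in $H^1_0(\Sigma)$ and is the ground state. If $\Sigma$ were unbounded it would contain a translate of itself, and the translate of $\varphi$ would be a second ground state. Thus $\Sigma$ is bounded and $0<\lambda\le1$.

We may assume $\E Z<\infty$. Let $h(y)=\E[Z\mid Y=y]$. Then $|y-\bar y|^2\le2(h(y)+h(\bar y))$ almost everywhere, so $\{h\le t\}$ has essential diameter at most $2\sqrt t$. By the isodiametric inequality its volume is at most that of $\{|y|^2\le t\}$. Hence
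\[\E Z=\int h\varphi^2\ge\int|y|^2(\varphi^\star)^2,\]
where $\varphi^\star$ is the symmetric decreasing rearrangement of $\varphi$.

Let $\varphi_B$ be the $L^2$-normalized ground state of the centered ball with first eigenvalue $\lambda$, extended by zero. Chiti's comparison theorem \cite{Chiti}, see also \cite{AB92}, states that there is a radius inside which $\varphi^\star\le\varphi_B$ and outside which $\varphi^\star\ge\varphi_B$. (For $n=2$ the two functions are equal.) Therefore
\[\E Z\ge\int|y|^2\varphi_B^2=\frac1\lambda\,\frac{\int_0^jt^3J_{(n-3)/2}(t)^2\,dt}{\int_0^jt\,J_{(n-3)/2}(t)^2\,dt}=\frac{b_n}\lambda\ge b_n .\]
The quotient is evaluated by Schafheitlin's reduction formula \cite[\S5.14]{Watson}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{end}]
Suppose the claim fails for $b$, and fix $b'\in(b,b_n)$. Then for every $M\geq1$ there is a sequence of domains with $\lambda_1\le1$, $D\to\infty$ and $KD^2\to0$, and of pairs $(x_0,y_0)$ with $r=M$ and $N<b/D$. The pairs $(\Omega,u)$ are eventually admissible. In Steps 1--3 we fix $M$ and take limits along this sequence, passing to subsequences as needed. We write $O(1)$ for bounded and $O_P(1)$ for bounded in probability.

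\medskip
\textbf{Step 1: the diffusion.} Let $\A=L+(4p-2\tn)\dd_s$ and $\theta=N+s=k^{-1}\arctan(p/k)$. Since $\Lambda\ge k^2$ and $\sn2s\le D$, \eqref{Lp} and the chain rule give
\[(L-2\tn\dd_s)\theta\le-2\tn-2p\,(\dd_s\theta)^2-\frac{|\delta|^2}{D(k^2+p^2)} .\]
As $\A s=2p-2\tn$, we obtain
\begin{equation}\label{super}
\A N\le-2p\,(\dd_s\theta-1)^2-\frac{|\delta|^2}{D(k^2+p^2)} .
\end{equation}
Let $(x_t,y_t)$ be the diffusion generated by $\A$. Stop it at the first time $T$ when $p=D^2$ or $r=D/4$. Up to time $T$ it stays in a compact set where the coefficients are smooth. By \eqref{super}, $N_t$ is a nonnegative supermartingale, and
\begin{equation}\label{energy}
\sup_{t\le T}N_t=O_P(1/D),\qquad \E\int_0^T\frac{|\delta|^2}{k^2+p^2}\,dt\le DN_0 .
\end{equation}
Each of $x_t,y_t$ is a process as in Lemma \ref{track}, with $|a_t|=4p-2\tn$.

We have $dr=-(2p-2\tn)\,dt+\sqrt2\,dB$ for a Brownian motion $B$. For $r\le D/4$, \eqref{ptan} gives $p\ge\pi/(4r)$, while $\tn=o(1/D)$. So $2p-2\tn\ge3/(2r)$ and $|a_t|\le3(2p-2\tn)$. Apply It\^o's formula to $r^2$ and to $r$. For the process started at any pair with $r=\rho$ we find
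\begin{equation}\label{times}
\E T\le\rho^2,\qquad\E\int_0^T|a_t|\,dt\le3\rho,\qquad \mathbb P\Big(\sup_{t\le T} r_t\ge R\Big)\le\frac\rho R .
\end{equation}
Thus $p=D^2$ at time $T$ with probability tending to $1$. On this event
\begin{equation}\label{exit}
r_T\le N_T+D^{-2}.
\end{equation}
Let $T_\eps$ be the minimum of $T$ and the first time when $r=\eps$. By \eqref{energy} and \eqref{times}, the drift of $r$ converges to $-2/r$ up to time $T_\eps$, and $\E(T-T_\eps)\le\eps^2$. Hence $r_t$ converges in law to the Bessel process
\begin{equation}\label{bessel}
dr=-\frac2r\,dt+\sqrt2\,dB,
\end{equation}
and $T$ converges in law to its hitting time $\tau$ of $0$. The variable $\tau/r_0^2$ has density proportional to $t^{-5/2}e^{-1/(4t)}$ on $(0,\infty)$.

The diameter enters through one more inequality. For two pairs $(x,y)$ and $(\bar x,\bar y)$ with values $r$ and $\bar r$,
\begin{equation}\label{diam}
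\langle x-\bar x,y-\bar y\rangle=\tfrac12\big(|x-\bar y|^2+|\bar x-y|^2-|x-y|^2-|\bar x-\bar y|^2\big)\le2D(r+\bar r).
\end{equation}
Indeed the first two chords have length at most $2\sn\frac D2$, and $\frac d{ds}(2\sn s)^2\le4D$.

\medskip
\textbf{Step 2: a starting pair where $X$ is bounded.} Let $\xi,\eta$ be the gradient lines from $x_0,y_0$. By Lemma \ref{track}(c) and \eqref{times},
\begin{equation}\label{close}
\sup_{t\le T}\big(|x_t-\xi(t)|+|y_t-\eta(t)|\big)=O_P(1).
\end{equation}
By Lemma \ref{identity}, $dv=2\delta\,dt/|z|$. Up to time $T_{M/2}$ we have $p=O_P(1)$, so \eqref{energy} gives $\int|\delta|\,dt=O_P(1)$ there. It follows that $\sup_{t\le T_{M/2}}|z_t-z_0|=O_P(1)$.

For each fixed $t_*$ the event $\{T_{M/2}>t_*\}$ has probability bounded below. So, by \eqref{close}, the deterministic quantity $\sup_{t\le t_*}|\eta(t)-\xi(t)-z_0|$ is $O(1)$. Using \eqref{close} again and $T=O_P(1)$, we get $z_T-z_0=O_P(1)$.

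Take an independent copy of the process, denoted by bars. By \eqref{energy}, \eqref{exit} and \eqref{diam}, the product $\langle x_T-\bar x_{\bar T},y_T-\bar y_{\bar T}\rangle$ is at most $O_P(1)$. Its two factors differ by $z_T-\bar z_{\bar T}=O_P(1)$, so each factor is $O_P(1)$. By \eqref{close}, $\xi(T)-\xi(\bar T)$ and $\eta(T)-\eta(\bar T)$ are $O_P(1)$.

Fix $t_1>0$. The event $\{T<t_1/3,\ 2t_1/3<\bar T<t_1\}$ has probability bounded below. So Lemma \ref{track}(b) gives
\[|X(\xi(t_1))|+|X(\eta(t_1))|=O(1).\]
By \eqref{close} and Lemma \ref{track}(d), the integral of $|X(x_t)|+|X(y_t)|$ over $[t_1,2t_1]\cap[0,T]$ is $O_P(1)$. Choose $t_1$ small and then $A$ large. With probability at least $b/b'$, the process then visits the closed set
\begin{equation}\label{regular}
M/2\le r\le2M,\qquad|X(x)|+|X(y)|\le A .
\end{equation}
Since $N_t$ is a nonnegative supermartingale and $N_0<b/D$, this set contains a pair with $N\le b'/D$. From now on we start the process at such a pair, again called $(x_0,y_0)$, and assume that $r_0$ converges. Step 1 remains valid.

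\medskip
\textbf{Step 3: the ends converge to half-cylinders.} Take normal coordinates $(\alpha,Y)\in\R\times\R^{n-1}$ at $x_0$ and $(\beta,Y')$ at $y_0$. The axes of $Y$ and $Y'$ are $e_1,\dots,e_{n-1}$, and those of $\alpha$ and $\beta$ point into the chord. Shift them so that both base points are $(r_0,0)$. By \eqref{regular} and Lemma \ref{track}(e), suitable multiples of $u$ converge in these charts to admissible pairs $(U_-,u_-)$ and $(U_+,u_+)$. On $U_-\times U_+$ we have, in the limit,
\[r=\frac{\alpha+\beta}2>0,\qquad 2p=\dd_\alpha\log u_-+\dd_\beta\log u_+,\qquad N=r-\frac1p\ge0 .\]
The operators $\A$ converge smoothly on compact sets to
\[(\dd_\alpha+\dd_\beta)^2+\sum_i(\dd_{Y_i}+\dd_{Y_i'})^2+2\langle\nabla\log u_-,\nabla_x\rangle+2\langle\nabla\log u_+,\nabla_y\rangle-4p\,(\dd_\alpha+\dd_\beta).\]
So the diffusions converge in law as long as they stay in a compact set.

By \eqref{energy}, $N$ vanishes along the limit process. Therefore the nonnegative function
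\[\dd_\alpha\log u_-+\dd_\beta\log u_+-\frac4{\alpha+\beta}\]
vanishes along it, and so does its gradient:
\[\nabla_Y\dd_\alpha\log u_-(x_t)=0,\qquad\dd_\alpha^2\log u_-(x_t)=-r_t^{-2}.\]
The process $x_t$ is a Brownian motion with locally bounded drift, so it cannot remain in a set of measure zero. Since $u_-$ is analytic, $\nabla_Y\dd_\alpha\log u_-\equiv0$. Thus $u_-=f(\alpha)\varphi_-(Y)$, and $f''/f$ is constant by the equation for $u_-$.

The function $h=(-(\log f)'')^{-1/2}$ satisfies $h(\alpha_t)=r_t$. The processes $\alpha_t$ and $r_t$ have the same martingale part and the same initial value. Hence $h(\alpha)=\alpha$ near $r_0$, and $f$ is a multiple of $\alpha e^{a\alpha}$. As $f''/f$ is constant, $a=0$. The same argument applies to $u_+$. Since $u_\pm$ vanish on $\dd U_\pm$, we conclude that
\[U_\pm=(0,\infty)\times\Sigma_\pm,\qquad u_-=\alpha\,\varphi_-(Y),\qquad u_+=\beta\,\varphi_+(Y'),\]
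where $(\Sigma_\pm,\varphi_\pm)$ are admissible in $\R^{n-1}$.

In the limit process, $\alpha_t=\beta_t=r_t$ solves \eqref{bessel}, and
\begin{equation}\label{YY}
dY=2\nabla\log\varphi_-(Y)\,dt+\sqrt2\,dW,\qquad dY'=2\nabla\log\varphi_+(Y')\,dt+\sqrt2\,dW .
\end{equation}
Here $W$ is a Brownian motion in $\R^{n-1}$ independent of $r$. The processes \eqref{YY} do not explode, by Lemma \ref{track}(c). They do not reach $\dd\Sigma_\pm$, because $e^{-\lambda t}/\varphi_-(Y_t)$ and $e^{-\lambda t}/\varphi_+(Y'_t)$ are positive local martingales. So the convergence of the diffusions holds up to time $T_\eps$ for each $\eps>0$.

By \eqref{times} and Lemma \ref{track}(b),(c), the displacement of $x$ between $T_\eps$ and $T$ has conditional expectation at most $2\eps^2|X(x_{T_\eps})|+C\eps$. In the limit, $|X|\le1/\eps+|\nabla\log\varphi_-(Y)|$ at this time. So the displacement tends to $0$ in probability as $\eps\to0$, and likewise for $y$. Hence $(x_T,y_T,Dr_T)$ converges in law along a subsequence to $((0,Y_\tau),(0,Y'_\tau),Z)$, for some random variable $Z\ge0$. By \eqref{energy}, \eqref{exit}, \eqref{diam} and Fatou's lemma,
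\begin{equation}\label{limit}
\E Z\le b',\qquad\langle Y_\tau-\bar Y_{\bar\tau},Y'_\tau-\bar Y'_{\bar\tau}\rangle\le2(Z+\bar Z),\qquad\E\int_0^\tau r_t^2|\delta_t|^2dt\le b' .
\end{equation}
Here bars denote an independent copy, and $\delta=\nabla\log\varphi_+(Y')-\nabla\log\varphi_-(Y)$.

\medskip
\textbf{Step 4: letting $M\to\infty$.} Step 3 gives one system \eqref{YY}, \eqref{limit} for each $M$, with $r_0\ge M/2$. Limits and $O_P(1)$ now refer to $M\to\infty$.

Fix $\Theta>0$. By scaling, $\E[r_t^2;\,t<\tau]\ge c_\Theta r_0^2$ for $t\le\Theta r_0^2$. Since $r$ is independent of $(Y,Y')$, \eqref{limit} gives
\[\E\int_0^{\Theta r_0^2}|\delta_t|^2dt\le C_\Theta\,r_0^{-2}.\]
We have $d(Y'-Y)=2\delta\,dt$, and $\tau/r_0^2$ has a fixed bounded density. Therefore
\begin{equation}\label{aligned}
Y'_\tau-Y_\tau=O_P(1),\qquad\delta_\tau\to0\ \text{ in probability}.
\end{equation}
With \eqref{limit} this gives $Y_\tau-\bar Y_{\bar\tau}=O_P(1)$. After a translation we may assume that $(Y_\tau,Y'_\tau,Z)$ converges in law to some $(Y_\infty,Y'_\infty,Z_\infty)$.

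The total variation distance between the laws of $\tau$ and $\tau+t$ tends to $0$, uniformly for bounded $t$. Since $\tau$ is independent of $(Y,Y')$,
\begin{equation}\label{TV}
\big\|\operatorname{law}(Y_{\tau+t},Y'_{\tau+t})-\operatorname{law}(Y_\tau,Y'_\tau)\big\|_{TV}\to0\quad\text{uniformly for bounded }t\ge0 .
\end{equation}
In particular $Y_{\tau+1}=O_P(1)$. Let $\xi$ be the gradient line of $\varphi_-$ from $Y_\tau$. By Lemma \ref{track}(c), $\xi(1)=O_P(1)$, and then by (b), $\nabla\log\varphi_-(\xi(1))=O_P(1)$. So $\Sigma_-$ contains a point $o=O(1)$ with $\nabla\log\varphi_-(o)=O(1)$. The same holds for $\Sigma_+$.

By Lemma \ref{track}(e), suitable multiples of $\varphi_\pm$ converge to admissible pairs $(\Sigma^\infty_\pm,\varphi^\infty_\pm)$. By Lemma \ref{track}(d), $\int_\tau^{\tau+1}|\nabla\log\varphi_-(Y_t)|\,dt=O_P(1)$. Together with \eqref{TV} this gives $\nabla\log\varphi_-(Y_\tau)=O_P(1)$, and likewise for $Y'$. By the last claim of Lemma \ref{track}(e), $(Y_\infty,Y'_\infty)$ lies in the open set $\Sigma_-^\infty\times\Sigma_+^\infty$ almost surely. Now \eqref{TV} shows that its law is invariant for the system \eqref{YY} with coefficients $\varphi^\infty_\pm$. By \eqref{aligned}, $\delta=0$ on the support of this law.

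An irreducible diffusion with an invariant probability measure is recurrent and ergodic, and its invariant measure is unique up to a factor. Each diffusion in \eqref{YY} is conservative and symmetric with respect to $(\varphi^\infty_\pm)^2dy$, so this measure is invariant. Hence, after normalization, $Y_\infty$ and $Y'_\infty$ have the densities $(\varphi_-^\infty)^2$ and $(\varphi_+^\infty)^2$.

Along the stationary process $\delta=0$, so $Y'-Y$ is constant in time. By the ergodic theorem, applied to $Y$ and $Y'$ separately, it equals the deterministic vector $\E Y'_\infty-\E Y_\infty$. Thus \eqref{limit} gives
\[|Y_\infty-\bar Y_\infty|^2\le2(Z_\infty+\bar Z_\infty),\qquad\E Z_\infty\le b'<b_n .\]
This contradicts Lemma \ref{moment}.
\end{proof}

\section{Gap comparison}
The passage from log-concavity to the gap follows \cite{AC,Ni} and \cite[Theorem 4.1]{SWW}. We need it for a general modulus.

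\begin{lemma}\label{gap}
Let $\Omega$ be as in \S3. Let $\psi$ be bounded and piecewise continuous on $[0,\frac D2]$, with $p\ge\psi(s)$ at all pairs. If the solution of \eqref{wode} has $w'>0$ on $[0,\frac D2]$, then $\Gamma(\Omega)\ge\gamma$.
\end{lemma}
\begin{proof}
Replace $\psi$ by a smaller continuous function which is close to it in $L^1$, and replace $w(0)$ by a small positive number. Then still $w'>0$, and now $w>0$ and $w\in C^2$.

Let $f$ be the quotient of a second eigenfunction by $u$. It is smooth on $\overline\Omega$, satisfies the Neumann condition \cite{SWYY}, and solves $\Delta f+2\langle X,\nabla f\rangle=-\Gamma f$. Let $Q>0$ be the maximum of $(f(y)-f(x))/w(s)$ on $\overline\Omega\times\overline\Omega$. It is attained at a pair with $x\ne y$. Neither point lies on $\dd\Omega$. Otherwise, moving that point along the inner normal would decrease $w(s)$ to first order and leave $f$ unchanged to first order. At the maximum, $Ls=-2p$ gives
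\[0\ge L\big(f(y)-f(x)-Qw\big)=-\Gamma Qw-Q(w''-2pw')\ge(\gamma-\Gamma)Qw .\qedhere\]
\end{proof}

Every convex domain is exhausted by smooth uniformly convex domains; on the sphere this is seen by central projection. Diameters and Dirichlet eigenvalues converge under such an exhaustion. We use this to pass from the domains of \S3 to general ones.

\begin{proof}[Proof of Theorem \ref{model}]
By exhaustion and continuity of $g(D,c(D,\Lambda))$ in $\Lambda$, it suffices to prove $\Gamma\ge g(D,c(D,\Lambda))$ for smooth uniformly convex domains of diameter less than $D$. Let $\bar\psi$ belong to the model with $\ell=D$ and $c=c(D,\Lambda)$. By \eqref{riccati} and Proposition \ref{compare}, $p\ge\bar\psi(s)$. Apply Lemma \ref{1d}(i) and Lemma \ref{gap}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cone}]
Let $\psi=\sqrt\Lambda\tan s$. Then $\cos^2s\,(\psi^2-\psi'+\Lambda)=\Lambda-\sqrt\Lambda$ is constant. So $p\ge\psi$ on smooth uniformly convex domains, by Proposition \ref{compare}. For $\gamma=1+2\sqrt\Lambda$ the solution of \eqref{wode} is $\sin s$. Lemma \ref{gap} and exhaustion give the first inequality. If $D<\pi$, the condition $w'>0$ on $[0,\frac D2]$ persists under small changes of $\gamma$ and $\Lambda$. Hence the inequality is strict.

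If $D=\pi$, the cone over $\Omega$ splits off a line, say the $x_1$-axis. Write $\lambda_1=a(a+n-1)$ with $a>0$. By separation of variables, the first eigenfunction extends to a harmonic function $H$ on the cone which is homogeneous of degree $a$ and independent of $x_1$. Then $x_1H$ is harmonic of degree $a+1$. So $\Gamma\le(a+1)(a+n)-\lambda_1=2a+n=1+2\sqrt\Lambda$.

Finally $\lambda_1\ge n$, with equality only for a hemisphere.
\end{proof}

Next we use Proposition \ref{end} to shorten the interval of the model.

\begin{proposition}\label{short}
For every $b\in(0,b_n)$ there is $C=C(n,b)$ with the following property. Let $\Omega\subset\mathbb M^n_K$ be convex and let $\mu\ge\lambda_1$. Suppose that $\mu D^2>C$ and $KD^2+K\lambda_1D^4<1/C$. Then
\[\Gamma(\Omega)\ge g\big(\ell,c(\ell,\Lambda)\big)-\frac{C}{\mu^{3/2}D^5},\qquad\text{where }\ \ell=D-\frac{2b}{\mu D}.\]
\end{proposition}
\begin{proof}
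We may assume that $\Omega$ is smooth and uniformly convex. After scaling, $\mu=1$. Fix $b'\in(b,b_n)$, take $M$ from Proposition \ref{end} for $b'$, and put $s_1=\frac D2-M$. The number $c=c(\ell,\Lambda)$ satisfies $-\pi^2/\ell^2\le c\le\Lambda$, so Lemma \ref{cut} applies when $C$ is large. At pairs with $s=s_1$, Proposition \ref{end} and \eqref{psi-end} give
\[p\ge k\cot\big(k(M-b'/D)\big)=\frac1{M-b'/D}+O(D^{-2}),\qquad\bar\psi(s_1)=\frac1{M-b/D}+O(D^{-2}).\]
Hence $p\ge\bar\psi(s_1)$ at these pairs when $D$ is large. By Proposition \ref{compare}, $p\ge\bar\psi(s)$ for $s\le s_1$. By \eqref{ptan}, $p\ge0$ for $s>s_1$. Apply Lemma \ref{cut} with $r_1=M$, and then Lemma \ref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euclid}]
For $K=0$ we have $g(\ell,c)=3\pi^2/\ell^2$. So for $\mu\ge\lambda_1$ with $\mu D^2>C$, Proposition \ref{short} gives
\[\Gamma-\frac{3\pi^2}{D^2}\ge\frac{12\pi^2b-C(\mu D^2)^{-1/2}}{\mu D^4}.\]
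Since $\lambda_1D^2\ge\pi^2$, taking $b=b_n/2$ and $\mu$ a large fixed multiple of $\lambda_1$ proves the first inequality. The second holds because $\Omega$ contains a ball of radius $\mathrm w/(n+1)$, so that $\lambda_1\le C_n/\mathrm w^2$. Taking $\mu=\lambda_1$ and $b\to b_n$ shows that the lower limit is at least $12\pi^2b_n$. The reverse inequality and the optimality of the exponent follow from Proposition \ref{sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{cone} gives $G_n(\pi)=n+2$, and Proposition \ref{sharp} gives the upper bound in \eqref{main-asym}. For the lower bound it suffices to consider sequences of domains with $D\to0$ and
\begin{equation}\label{near}
\Gamma\le3\pi^2/D^2+O(1/D).
\end{equation}
We claim that $c(D,\Lambda)=O(D^{-3})$. Otherwise, along a subsequence, choose $\tilde c\le c(D,\Lambda)$ with $\tilde cD^3\to\infty$ and $\tilde cD^4\to0$. Theorem \ref{model} and Lemma \ref{1d}(ii),(iii) give
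\[\Gamma\ge g(D,\tilde c)=\frac{3\pi^2}{D^2}+\Big(\frac3{8\pi^2}+o(1)\Big)\tilde cD^2,\]
contrary to \eqref{near}. By Lemma \ref{lune}, it follows that $\lambda_1=O(D^{-3})$.

So Proposition \ref{short} applies with $\mu=\max\{\lambda_1,D^{-5/2}\}$ and any $b\in(0,b_n)$. By Lemma \ref{1d}(iii), $c(\ell,\Lambda)=\lambda_1+O(D^{-2})$, and
\[\Gamma-\frac{3\pi^2}{D^2}\ge\frac{12\pi^2b-o(1)}{\mu D^4}+\frac{3\lambda_1D^2}{8\pi^2}-o\Big(\frac1D\Big).\]
By \eqref{near} we must have $\mu=\lambda_1$ for small $D$. The inequality of arithmetic and geometric means now gives
\[\Gamma-\frac{3\pi^2}{D^2}\ge\frac{\sqrt{18b}-o(1)}D .\]
Letting $b\to b_n$ proves \eqref{main-asym}.

In particular \eqref{main-all} holds for small $D$. For $D$ near $\pi$ it follows from $\Gamma\ge n+2\geq4$. On the remaining compact range of $D$, Theorem \ref{model} and Lemmas \ref{1d}(ii) and \ref{lune} give $\Gamma\ge g(D,\frac12)>3\pi^2/D^2$, and $g$ is continuous.
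\end{proof}

\appendix
\section{Asymptotically optimal domains}\label{examples}
Let $K\in\{0,1\}$. Use coordinates $(s,y)$, where $s$ is the signed distance to a totally geodesic hypersurface $\mathbb M^{n-1}_K$ and $y$ is the foot point. The metric is $ds^2+\cs^2(s)\,dy^2$. Fix $o\in\mathbb M_K^{n-1}$, write $|y|=d(y,o)$, and let
\[\Omega_{D,\rho}=\{|y|<\rho\}\cap B(o,D/2).\]
For small $\rho$ this is an intersection of two convex sets, and its diameter is $D$. Let $\mu$ be the first Dirichlet eigenvalue of the ball $\{|y|<\rho\}\subset\mathbb M_K^{n-1}$.

\begin{proposition}\label{sharp}
Suppose that $K=0$ and $\rho/D\to0$, or that $K=1$, $D\to0$ and $\rho$ is comparable to $D^{3/2}$. Then $\lambda_1(\Omega_{D,\rho})=(1+o(1))\mu=(1+o(1))j^2/\rho^2$, and
\[\Gamma(\Omega_{D,\rho})\le\frac{3\pi^2}{D^2}+\frac{12\pi^2b_n}{\mu D^4}+\frac{3K\mu D^2}{8\pi^2}+o\Big(\frac{\rho^2}{D^4}\Big).\]
In particular, if $K=1$ and $\mu=4\pi^2\sqrt{2b_n}\,D^{-3}$, then $\Gamma\le3\pi^2/D^2+\kappa_n/D+o(1/D)$.
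\end{proposition}
\begin{proof}
Let $\varphi$ be the $L^2$-normalized ground state of $\{|y|<\rho\}$. By scaling and the Bessel integral in Lemma \ref{moment}, $\mu=(1+o(1))j^2/\rho^2$ and $\int|y|^2\varphi^2=(b_n+o(1))/\mu$.

The domain is $\{|y|<\rho,\ |s|<\ell(y)/2\}$. Here $\ell^2/4+|y|^2=D^2/4$ if $K=0$, and $\cos(\ell/2)\cos|y|=\cos(D/2)$ if $K=1$. In both cases
\[\ell(y)=D-(2+o(1))\frac{|y|^2}D,\qquad|\nabla\ell|=O\Big(\frac\rho D\Big),\qquad\bar\ell:=\int\ell\varphi^2=D-\frac{2b_n+o(1)}{\mu D}.\]
Put $c=\mu+\frac{(n-1)(n-3)}4K$, and note that $cKD^2=O(\rho^2/D^4)$. The Rayleigh quotient of the function $\cs^{-(n-1)/2}(s)\,\varphi(y)F(s,y)$ equals $\mathcal R(F)-\frac{(n-1)^2}4K$, where
\[\mathcal R(F)=\frac{\iint\big(F_s^2+\cs^{-2}(cF^2+|\nabla_yF|^2)\big)\varphi^2\,ds\,dy}{\iint F^2\varphi^2\,ds\,dy}.\]

\emph{Lower bound for $\lambda_1$.} Let $h(y)=(\int F^2ds)^{1/2}$. Then $|\nabla h|^2\le\int|\nabla_yF|^2ds$, so
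\[\mathcal R(F)\ge\frac{\int\big(|\nabla h|^2+\nu_1(\ell(y),c)h^2\big)\varphi^2}{\int h^2\varphi^2}.\]
By Lemma \ref{1d}(iii), $\nu_1(\ell(y),c)=\nu_1(\bar\ell,c)+V(y)+o(\rho^2/D^4)$, where $V=-2\pi^2(\ell-\bar\ell)/\bar\ell^3$. The function $V$ has mean zero for the measure $\varphi^2dy$ and is $O(\rho^2/D^4)$. This measure has Poincar\'e constant $O(\rho^2)$. Splitting $h$ into its mean and the remainder shows that $V$ lowers the quotient by at most $O(\rho^2\sup V^2)$. Hence
\[\lambda_1+\tfrac{(n-1)^2}4K\ge\nu_1(\bar\ell,c)-o(\rho^2/D^4).\]

\emph{Upper bound for $\lambda_2$.} Any $F$ which is odd in $s$ gives a test function for $\lambda_2$. Let $a=\sqrt{\rho D}$ and $m(y)=(\ell(y)-\bar\ell)/2=O(\rho^2/D)$. Let $\zeta$ be the odd continuous function which vanishes on $[0,\frac{\bar\ell}2-a]$ and increases linearly to $\zeta(\frac{\bar\ell}2)=1$. Define $F$ by
\[F(\sigma+m(y)\zeta(\sigma),y)=S(\sigma):=\sin(2\pi\sigma/\bar\ell),\qquad|\sigma|\le\bar\ell/2 .\]
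Since $\int m\varphi^2=0$, the terms linear in $m$ drop out, and
\[\iint F^2\varphi^2=\int S^2=\frac{\bar\ell}2,\qquad
\iint F_s^2\varphi^2=\int S'^2+O\Big(\frac{\rho^4}{aD^4}\Big),\qquad
\iint|\nabla_yF|^2\varphi^2=O\Big(\frac{a\rho^2}{D^4}\Big).\]
After division by $\bar\ell/2$, both error terms are $o(\rho^2/D^4)$. The potential term contributes $c+(\frac1{12}-\frac1{8\pi^2}+o(1))cK\bar\ell^2$ to $\mathcal R(F)$. By Lemma \ref{1d}(iii),
\[\lambda_2+\tfrac{(n-1)^2}4K\le\nu_2(\bar\ell,c)+o(\rho^2/D^4).\]

The two bounds give $\lambda_1=(1+o(1))\mu$ and $\Gamma\le g(\bar\ell,c)+o(\rho^2/D^4)$. Expanding $g(\bar\ell,c)$ by Lemma \ref{1d}(iii) finishes the proof.
\end{proof}

\end{document}
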